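# Optimal Bounds on Excursions and Sharp Deviations for Subgeometric Markov Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest tail, including its asymptotic constant, that an excursion of a Markov chain can have under a subgeometric drift condition and a minorization of any order. We characterize the drift functions for which the corresponding moment bound always holds. We deduce a necessary and sufficient condition on the speed in the moderate deviation principle, and a deviation inequality which is sharp in the Gaussian regime, in the regime of one large excursion, and at the transition.

**Résumé.** Nous déterminons la plus grande queue possible d'une excursion d'une chaîne de Markov sous une condition de dérive sous-géométrique. Nous en déduisons le domaine exact du principe de déviations modérées et une inégalité de déviation à constantes optimales.

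## 1. Introduction

The question addressed here is how much a subgeometric drift condition says about the additive functionals of a Markov chain. The chain $\{X_k\}_{k\ge0}$ has kernel $P$ and a general state space $\mathsf X$ with a countably generated $\sigma$-field. We assume a minorization of arbitrary order and the drift condition of Douc, Fort, Moulines and Soulier (2004).

**A1.** For some $m\ge1$, $\epsilon\in(0,1]$, measurable set $C$ and probability $\nu$ with $\nu(C)=1$, we have $P^m(x,\cdot)\ge\epsilon\nu$ for all $x\in C$.

**A2.** We have $PV\le V-\varphi\circ V+b\mathbf 1_C$. Here $V:\mathsf X\to[1,\infty)$ is measurable and $\sup_CV\le v_C<\infty$. The function $\varphi:[1,\infty)\to(0,\infty)$ is concave, nondecreasing and differentiable, with $\varphi\to\infty$ and $\varphi'\to0$ at infinity.

Regeneration reduces the question to the study of the excursion
$$A_\psi=\sum_{k=0}^{\tau-1}\psi\circ V(X_k),$$
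where $\tau$ is the first regeneration time. Throughout, $\psi:[1,\infty)\to(0,\infty)$ is nondecreasing. We set
$$\Phi_\psi(v)=\int_1^v\frac{\psi(u)}{\varphi(u)}\,du,\qquad \Phi=\Phi_1,$$
and write $\psi\in\mathcal G(\varphi)$ if $\psi/\varphi$ is nonincreasing.

The main result of Douc, Guillin and Moulines (2008, Theorem 4), hereafter DGM, concerns $m=1$ and $\psi\in\mathcal G(\varphi)$. It bounds $\mathbb E_x[A_\psi]$ and $\mathbb E_x[\Phi^{-1}(\tau)]$, and interpolates between these bounds to obtain, for $c\in(0,1)$ and $K\ge1$,
$$\mathbb P_x(A_\psi\ge M)\le\kappa V(x)\left[\frac1{\Phi^{-1}(cM/\psi(K))}+\frac{\Phi_\psi(K)+1}{(1-c)MK}\right].\tag{1.1}$$
Adamczak and Bednorz (2012) found the optimal Orlicz bounds for an excursion when one knows only the integrability of $\tau$ and the stationary integrability of the summand. Brešar and Mijatović (2024) obtained lower bounds, in continuous time, from reverse drift conditions.

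Interpolation loses part of the information contained in A2. In Section 2 we show that, with probability $1-O(1/r)$, the whole excursion of $V(X_k)$ lies below the orbit of $r$ under $v\mapsto v-\varphi(v)$. This replaces the bracket in (1.1) by $1/\Phi_\psi^{-1}(M)$, for every $m$ and every $\psi$, and gives the exact asymptotics of the worst possible tail. It is then natural to ask whether $\Phi_\psi^{-1}(A_\psi)$ is integrable. We show that this holds for all chains and all $\psi\in\mathcal G(\varphi)$ if and only if $\limsup v\varphi'(v)/\varphi(v)<1$.

Section 3 identifies the speeds at which A1–A2 guarantee a moderate deviation principle. Section 4 gives a deviation inequality and a matching lower bound. The proofs are in the appendices. The letter $\kappa$ denotes a finite constant that may change from line to line. In Section 2 and Appendices A–C it depends only on $(\varphi,b,v_C,m,\epsilon)$.

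## 2. Bounds for the excursions

We use the splitting of Athreya and Ney (1978) and Nummelin (1978), with the coin tossed afterwards as in Mykland, Tierney and Yu (1995). For $x\in C$, let $\mathsf p(x,\cdot)\in[0,1]$ be a jointly measurable density of $\epsilon\nu$ with respect to $P^m(x,\cdot)$. An *attempt* starts at every time $t$ at which $X_t\in C$ and no attempt is in progress. It ends at time $t+m$, and is then declared successful with probability $\mathsf p(X_t,X_{t+m})$. Let $\tau$ be the end of the first successful attempt.

Let $\mathcal F_k$ be generated by the chain and the coins up to time $k$. The chain is Markov for this filtration. Given the past at its start, each attempt succeeds with probability $\epsilon$ and, if it does, ends at a point of law $\nu$. For $m=1$, $\tau-1$ is the time $\check\sigma$ of DGM. We write $V_k=V(X_k)$.

A2 forces $b\ge\varphi(1)$, since otherwise $P^nV\to-\infty$. The first step removes the term $b\mathbf 1_C$ from the drift.

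**Proposition 1.** *Assume A1–A2. Let $0<\eta\le\varphi(1)$, $b_\eta=b-\varphi(1)+\eta$ and $K=b_\eta(m+m/\epsilon)$. There is a nonnegative adapted process $\{W_k\}$, vanishing for $k\ge\tau$, such that $W_0\le V_0-1+mb_\eta/\epsilon$ and, on $\{k<\tau\}$,*
$$V_k-1\le W_k\le V_k+K,\qquad \mathbb E[W_{k+1}\mid\mathcal F_k]\le W_k-\Delta_k,$$
*where $\Delta_k=\varphi(V_k)-(\varphi(1)-\eta)\mathbf 1_C(X_k)\ge\eta$.*

Taking $\eta=\varphi(1)$ gives $\tau<\infty$ a.s. and the familiar estimate (compare Glynn, Lin and Liu, 2025)
$$\mathbb E_x[A_\varphi]\le V(x)+mb/\epsilon.\tag{2.1}$$

Put $T(v)=v-\varphi(v)$. This function is convex, $T(1)<1$ and $T(v)\sim v$. Hence $\{T\ge1\}=[v_*,\infty)$ for some $v_*>1$. For $r\ge1$, let $r_0=r$ and $r_{k+1}=T(r_k)$, up to the first index $N(r)$ with $r_{N(r)}<v_*$. Set $r_k=0$ for $k>N(r)$. Define
$$H_\psi(r)=\sum_{k<N(r)}\psi(r_k),\qquad w(x)=T(V(x))-1+\varphi(1)\mathbf 1_C(x)+\frac{m(b-\varphi(1))}{\epsilon}.$$

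**Theorem 2.** *Assume A1–A2. For all $x\in\mathsf X$ and $r\ge1$,*
$$\mathbb P_x(V_k>r_k\text{ for some }k<\tau)\le\kappa V(x)/r.\tag{2.2}$$
*For each $\delta>0$ there is $\bar r$, depending only on $\delta$ and $(\varphi,b,v_C,m,\epsilon)$, such that for $r\ge\bar r\vee V(x)$ this probability is at most $(1+\delta)(w(x)+\delta)/r$. Moreover, for every positive nondecreasing $\psi$ and every $M\ge0$,*
$$\mathbb P_x(A_\psi\ge M)\le\frac{\kappa V(x)}{\Phi_\psi^{-1}(M)}.\tag{2.3}$$

Neither the orbit nor the constant $w(x)$ can be improved.

**Theorem 3.** *Fix $\varphi$, $b\ge\varphi(1)$, $v_C\ge1$, $m$, $\epsilon<1$, $v\ge v_*$ and $\psi$. Let $\mathcal T(M)$ be the supremum of $\mathbb P_x(A_\psi>M)$ over all chains satisfying A1–A2 with these data and all $x\notin C$ with $V(x)=v$. Then*
$$\lim_{r\to\infty}r\,\mathcal T(H_\psi(r))=w:=v-\varphi(v)-1+\frac{m(b-\varphi(1))}\epsilon .$$
*We always have $(1-o(1))\Phi_\psi(r)\le H_\psi(r)\le\Phi_\psi(r)+\psi(r)$. If $\varphi(r)\log r=o(r)$, then $\lim_{M\to\infty}\Phi_\psi^{-1}(M)\,\mathcal T(M)=w$.*

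Inequality (2.3) says that $\Phi_\psi^{-1}(A_\psi)$ lies in weak $L^1$. The next result deals with integrability.

**Theorem 4.** *Assume A1–A2.*

*(i) If $\psi\in\mathcal G(\varphi)$ and $\varphi/\psi$ is concave on some half-line, there is $B=B(\varphi,\psi,b,m,\epsilon)$ such that*
$$\mathbb E_x\left[\Phi_\psi^{-1}((A_\psi-B)_+)\right]\le V(x)+mb/\epsilon.$$

*(ii) If $\limsup_{v\to\infty}v\varphi'(v)/\varphi(v)<1$, then $\mathbb E_x[\Phi_\psi^{-1}(A_\psi)]\le\kappa V(x)$ for every $\psi\in\mathcal G(\varphi)$.*

*(iii) For every other $\varphi$, there are $\psi\in\mathcal G(\varphi)$, a chain satisfying A1–A2 with this $\varphi$ and $m=1$, and a state $x$, such that $\mathbb E_x[\Phi_\psi^{-1}(A_\psi)]=\infty$.*

Since $(\log\Phi_\psi^{-1})'\to0$, part (i) gives $\mathbb E_x[\Phi_\psi^{-1}(A_\psi)]\le(1+\delta)V(x)+B_\delta$ for every $\delta>0$. The case $\psi\equiv1$ is the bound of DGM on the regeneration time.

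**Polynomial ergodicity.** Let $\varphi(v)=v^\alpha$ with $\alpha\in(0,1)$, let $\psi(v)=v^\beta$ with $\beta\ge0$, and put $p=1/(1+\beta-\alpha)$. Then $\mathcal T(M)\sim w\,(p/M)^p$. For $\beta\le\alpha$, (1.1) already gives the exponent $p$.

**Subexponential ergodicity.** Let $\varphi(v)=v/\log^\alpha v$ for large $v$, with $\alpha>0$. Here (1.1) does not give the right order.

If $\psi(v)=\log^\beta(1+v)$ with $\beta>0$, and $\gamma=1+\alpha+\beta$, then for $w>0$
$$\log\mathcal T(M)\sim-(\gamma M)^{1/\gamma}.$$
Optimizing (1.1) gives only $-((1+\alpha)M)^{1/\gamma}$.

If $\psi(v)=v^\beta$ with $0<\beta<1$, then
$$\mathcal T(M)\sim w\,\beta^{-(1+\alpha)/\beta}M^{-1/\beta}(\log M)^{\alpha/\beta}.$$
Both (1.1) and the Orlicz bounds cited above give the larger power $(1+\alpha-\beta)/\beta$ of the logarithm. (The first arXiv version of DGM displays the power $(2\alpha\beta-1+\beta-\alpha)/\beta$. This appears to be a sign error, and Theorem 3 rules it out.)

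## 3. Moderate deviations

Let $\pi$ be the invariant probability and $S_n(f)=\sum_{k<n}f(X_k)$. We use the following condition, which is implied by the hypothesis of the central limit theorem of DGM.

**A3.** $\sup_{v\ge1}\Phi_\psi(v)/\sqrt v<\infty$.

Under A1–A3, $A_\psi$ has a second moment; see (D.1). Hence $n^{-1/2}S_n(f)$ is asymptotically normal when $|f|\le\psi\circ V$ and $\pi(f)=0$. We denote the limiting variance by $\sigma^2(f)$.

**Theorem 5.** *Let $\varphi$ be as in A2, let $\psi$ satisfy A3, and let $b_n>0$ satisfy $\sqrt n/b_n+b_n/n\to0$. The following are equivalent.*

*(a)* $\displaystyle\lim_{n\to\infty}\frac n{b_n^2}\log\frac{\Phi_\psi^{-1}(b_n)}n=+\infty$.

*(b) For every chain satisfying A1–A2 with this $\varphi$, every initial law $\mu$ with $\mu(V)<\infty$, and every measurable $f:\mathsf X\to\mathbb R^d$ with $\|f\|\le\psi\circ V$ and $\pi(f)=0$, the sequence $S_n(f)/b_n$ satisfies the large deviation principle with speed $b_n^2/n$ and rate function*
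$$J_f(z)=\sup_{\lambda\in\mathbb R^d}\{\langle\lambda,z\rangle-\sigma^2(\langle\lambda,f\rangle)/2\}.$$

If $b_n/n$ is nonincreasing, (a) itself implies A3, because $\Phi_\psi^{-1}(b_n)\ge b_n^2$ eventually and $b_{n+1}\le2b_n$. Condition (a) is the drift counterpart of the tail conditions of Ledoux (1992) for independent variables and of Djellout and Guillin (2001) for chains with an atom. The proof of sufficiency follows the block decomposition of the latter paper.

**Polynomial ergodicity.** For $\varphi(v)=v^\alpha$ and $\psi(v)=v^\beta$ with $0\le\beta<\alpha-1/2$, (a) reads $b_n^2=o(n\log n)$. The range found by DGM is therefore optimal.

**Subexponential ergodicity.** For large $v$, let $\varphi(v)=v/\log^\alpha v$ and $\psi(v)=\sqrt v/\log^\gamma v$, with $\gamma>\alpha$. Then (a) reads $b_n^2=o(n\log\log n)$. If $\gamma\le\alpha+1/2$, no speed satisfies the conditions of DGM (Theorem 9).

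## 4. Deviation inequalities

For $u,s\ge0$ define
$$\Lambda_n(u,s)=\max_{0\le a\le u}\left\{\Phi_\psi(ne^a)+s\sqrt{2n(u-a)}\right\}.$$
This divides a probability $e^{-u}$ between one large excursion, of probability $e^{-a}$, and a Gaussian fluctuation.

**Theorem 6.** *Assume A1–A3, and let $|f|\le\psi\circ V$ with $\pi(f)=0$. For each $\delta>0$ there are $\kappa$ and $n_0$, depending on the chain, $\psi$, $f$ and $\delta$, such that for all $n\ge n_0$, $u\ge0$ and $x\in\mathsf X$,*
$$\mathbb P_x\Big(\max_{k\le n}|S_k(f)|>(1+\delta)\Lambda_n(u,\sigma(f)+\delta)\Big)\le\kappa\Big(1+\frac{V(x)}n\Big)e^{-u}.$$

The threshold is sharp whenever the large excursion fits into $n$ steps.

**Theorem 7.** *Let $\varphi$ and $\psi$ be as in A2–A3, $0<s\le\psi(1)$ and $0<\delta<1$. Let $n_j\to\infty$ and $u_j\ge0$ satisfy $\limsup_j\Phi(n_je^{u_j})/n_j<1$, and let $0<\gamma_j\to0$. There are a chain satisfying A1–A2 with $m=1$, and a function $f$ with $|f|\le\psi\circ V$, $\pi(f)=0$ and $|\sigma(f)-s|\le\delta$, such that for infinitely many $j$*
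$$\mathbb P_\nu\big(S_{n_j}(f)\ge(1-\delta)\Lambda_{n_j}(u_j,s)\big)\ge\gamma_je^{-u_j}.$$

The closest earlier inequality is that of Adamczak and Bednorz (2015). For $m=1$ and stretched exponential excursions it has the right Gaussian coefficient, but it does not identify the constant in the other regime. Lemańczyk (2018) treats general $m$ for bounded functions of geometrically ergodic chains, with the asymptotic variance up to constants.

For independent Weibull-like variables, the asymptotics at the transition go back to Nagaev (1969); see also Brosset et al. (2020). Our proof builds on the truncation method of Fuk and Nagaev (1971). Rio (2017) and Bakhshizadeh et al. (2020) give sharp forms of that method in the independent case.

**Polynomial ergodicity.** With $p=1/(1+\beta-\alpha)\ge2$, we have $\Lambda_n(u,s)\le s\sqrt{2nu}+p(ne^u)^{1/p}$.

**Subexponential ergodicity.** If $\varphi(v)=v/\log^\alpha v$ for large $v$, $|f|\le1$ and $\pi(f)=0$, then
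$$\mathbb P_x(|S_n(f)|>zn)\le\exp\left\{-(1+o(1))((1+\alpha)zn)^{1/(1+\alpha)}\right\}.$$
The constant is optimal for every $z\in(0,1)$. DGM obtained the power $1/(2+\alpha)$ and left its improvement open. The power $1/(1+\alpha)$, without the optimal constant, follows from Merlevède, Peligrad and Rio (2011) or Adamczak and Bednorz (2015).

## Appendix A. Proofs of Proposition 1 and Theorem 2

*Proof of Proposition 1.* Set
$$G_k=\mathbb E\Big[\sum_{j\ge k}\mathbf 1_C(X_j)\mathbf 1_{\{j<\tau\}}\,\Big|\,\mathcal F_k\Big],\qquad W_k=(V_k-1)\mathbf 1_{\{k<\tau\}}+b_\eta G_k.$$
Every visit to $C$ lies in the window $[t,t+m)$ of an attempt. Thus $G_0\le m/\epsilon$ and, allowing for an attempt in progress, $G_k\le m+m/\epsilon$. On $\{k<\tau\}$,
$$\mathbb E[W_{k+1}\mid\mathcal F_k]\le PV(X_k)-1+b_\eta(G_k-\mathbf 1_C(X_k))\le W_k-\Delta_k.\qquad\square$$

By concavity, $\varphi(v)-(v+K)\varphi'(v)\ge\varphi(1)-(1+K)\varphi'(v)$, which is positive for large $v$. So for every $K\ge0$,
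$$\varphi(v)/(v+K)\text{ is eventually decreasing and tends to }0.\tag{A.1}$$

*Proof of Theorem 2.* Choose $\eta$ with $\eta m/\epsilon\le\delta$, take $W$ and $K$ from Proposition 1, and put $\lambda(v)=\varphi(v)/(v+K)$. Choose $v_1\ge v_C\vee v_*$ beyond which $\lambda$ decreases. Then choose $v_0\ge v_1$ with $\lambda(v_0)<1$ and $\lambda(v_0)(v_1+K)\le\eta$. We claim that for $v\ge v_0$,
$$\mathbb E[W_{k+1}\mid\mathcal F_k]\le(1-\lambda(v))W_k\quad\text{on }\{W_k\le v+K\}.\tag{A.2}$$
This is trivial for $k\ge\tau$. For $k<\tau$ we have $\Delta_k\ge\lambda(v)W_k$ in each of three cases:

- if $V_k\le v_1$, then $\Delta_k\ge\eta\ge\lambda(v)(v_1+K)$;
- if $v_1<V_k\le v$, then $\Delta_k=\varphi(V_k)\ge\lambda(v)(V_k+K)$;
- if $V_k>v$, then $\Delta_k\ge\varphi(v)=\lambda(v)(v+K)$.

Choose positive integers $c_1,c_2$ with $(v_0+K)(1-\lambda(v_0))^{c_1}<\eta$ and $c_2\varphi(1)\ge K+1$, and let $c=c_1+c_2$. As $r_{c+1}\sim r$, we may assume $r_{c+1}\ge v_0\vee(r/(1+\delta))$. Let $J\ge1$ be the last index with $r_{J+c}\ge v_0$, and define the barrier
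$$z_k=\begin{cases}r_{k+c}+K,&1\le k\le J,\\ (v_0+K)(1-\lambda(v_0))^{k-J-1},&k>J.\end{cases}$$
For each $k\ge1$, the number $v=r_{k+c}\vee v_0$ satisfies $z_k\le v+K$ and $z_{k+1}\ge(1-\lambda(v))z_k$. By (A.2), the process $\{W_k/z_k\}_{k\ge1}$, stopped when it first exceeds $1$, is a nonnegative supermartingale. The maximal inequality gives
$$\mathbb P_x(W_k>z_k\text{ for some }k\ge1)\le\frac{\mathbb E_x[W_1]}{z_1}\le\frac{(1+\delta)(w(x)+\delta)}r.$$

Suppose this event does not occur, and let $1\le k<\tau$. Each step of the orbit has length at least $\varphi(1)$. If $k\le J$, then $V_k\le r_{k+c}+K+1\le r_k$. If $k>J$, then $\eta\le\Delta_k\le W_k\le z_k$ forces $k\le J+c_1$, and so
$$V_k\le v_0+K+1\le r_{J+c}+c_2\varphi(1)\le r_k.$$
Finally $V_0\le r_0$ when $r\ge V(x)$. This proves the second assertion. Inequality (2.2) follows with $\delta=1$, being trivial for $r<\bar r\vee V(x)$.

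For $k<N(r)$, the monotonicity of $\psi$ and $\varphi$ gives
$$\psi(r_{k+1})\le\int_{r_{k+1}}^{r_k}\frac{\psi(u)}{\varphi(u)}\,du\le\psi(r_k)\frac{\varphi(r_k)}{\varphi(r_{k+1})}.\tag{A.3}$$
If $r\ge v_*$ and the excursion stays below the orbit of $T(r)$, then
$$A_\psi\le\sum_{k=1}^{N(r)}\psi(r_k)\le H_\psi(r)\wedge\Phi_\psi(r).\tag{A.4}$$
Since $\inf_{r\ge v_*}T(r)/r>0$, we obtain $\mathbb P_x(A_\psi>\Phi_\psi(r))\le\kappa V(x)/r$, a bound which is trivial for $r<v_*$. Continuity of $\Phi_\psi^{-1}$ gives (2.3). $\square$

The same argument can be started at any time $j$, using $W_j\le V_j+K$. Writing $A^{(j)}=\sum_{j\le k<\tau}\psi(V_k)$, we obtain
$$\mathbb P(A^{(j)}>M\mid\mathcal F_j)\le\kappa V_j/\Phi_\psi^{-1}(M)\quad\text{on }\{j<\tau\}.\tag{A.5}$$

## Appendix B. Proof of Theorem 3

The upper bounds in both limits follow from (A.4), the second assertion of Theorem 2, and $T(r)\sim r$. By (A.1), $\varphi(u)/\varphi(T(u))\to1$. Summing (A.3) then gives the comparison of $H_\psi$ with $\Phi_\psi$.

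For the lower bound, take $r$ large. The states are $x,1,r_0,\dots,r_{N(r)-1}$, with $V(x)=v$ and $V$ the identity on the others. Put $C=\{1\}$ and $\nu=\delta_1$. From $x$ and from $1$, the chain jumps to $r_0$ with respective probabilities
$$q=\frac{T(v)-1}{r-1},\qquad p=\frac{b-\varphi(1)}{r-1},$$
and otherwise goes to $1$. From $r_0$ it descends through $r_1,\dots,r_{N(r)-1}$ to $1$. Then A2 holds, and so does A1 once $(1-p)^m\ge\epsilon$.

An attempt contains a jump with probability $p_m=1-(1-p)^m\sim mp$. Such an attempt fails, because $N(r)\ge m$. Hence $r_0$ is visited before $\tau$ with probability
$$q+(1-q)\frac{p_m}{p_m+\epsilon}=\frac{w+o(1)}r.$$
On this event $A_\psi>H_\psi(r)$, which proves the first limit.

For the second limit, let $\rho=\Phi_\psi^{-1}(M)$ and $r=(1+\delta)\rho$ with $\delta>0$. It suffices to show that $H_\psi(r)\ge M$ for large $M$. The ratios $\varphi(r_k)/\varphi(r_{k+1})$ are at least $1$ and bounded, and their product is at most $\varphi(r)/\varphi(1)$. Their excesses over $1$ therefore sum to at most $\kappa\log r$. By (A.3) with $\psi\equiv1$,
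$$\Phi(r_k)\ge\Phi(r)-k-\kappa\log r\ge\Phi(\rho)-k+\Phi(v_*),\qquad k\le N(r).$$
The last step holds for large $M$ because $\Phi(r)-\Phi(\rho)\ge\delta\rho/\varphi(r)$ and $\varphi(r)\log r=o(r)$. Taking $k=N(r)$ shows $N(r)>\Phi(\rho)$. Thus
$$H_\psi(r)\ge\sum_{0\le k\le\Phi(\rho)}\psi\circ\Phi^{-1}(\Phi(\rho)-k)\ge\int_0^{\Phi(\rho)}\psi\circ\Phi^{-1}(t)\,dt=M.\qquad\square$$

## Appendix C. Proof of Theorem 4

From now on $R=\Phi_\psi^{-1}$. Put $g=\varphi/\psi$. For $\psi\in\mathcal G(\varphi)$, $g$ is continuous and nondecreasing, $g(v)=o(v)$, and $R'=g\circ R$. In particular $R$ is convex.

*Proof of (i).* We adapt the time-dependent drift functions of Douc et al. (2004), with the accumulated cost in place of time. Take $W$ with $\eta=\varphi(1)$, and let $g$ be concave on $[v_1,\infty)$. Define
$$l(z)=\frac{g(1)}2\Big(1+\frac z{v_1+K}\Big),\qquad \tilde g(z)=\begin{cases}l(z),&0\le z\le v_1+K,\\ l(z)\wedge g(z-K),&z>v_1+K.\end{cases}$$
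The function $\tilde g$ is positive, nondecreasing and concave. It satisfies $\tilde g(z)\le g((z-K)\vee1)$, with equality for all $z$ beyond some $z_0\ge v_1+K$. Hence $\Delta_k\ge\psi(V_k)\tilde g(W_k)$ on $\{k<\tau\}$.

Let $G(z)=\int_0^z1/\tilde g$, $\tilde R=G^{-1}$ and $U(a,z)=\tilde R(a+G(z))$. The function $\log\tilde R'$ is concave, since its derivative is a.e. $\tilde g'\circ\tilde R$. So $\partial_zU=\tilde R'(a+G(z))/\tilde R'(G(z))$ is nonincreasing in $z$, and $U(a,\cdot)$ is increasing and concave for $a\ge0$.

By concavity of $G$, we have $G(z-t\tilde g(z))\le G(z)-t$ whenever $0\le t\tilde g(z)\le z$. Jensen's inequality now shows that $U\big(\sum_{j<k\wedge\tau}\psi(V_j),W_k\big)$ is a nonnegative supermartingale. By Fatou's lemma,
$$\mathbb E_x[\tilde R(A_\psi)]\le V(x)-1+mb/\epsilon.$$
With $B=G(z_0)$ we have $G(z)\le B+\Phi_\psi(z+1)$ for all $z\ge0$. Thus $R((a-B)_+)\le\tilde R(a)+1$. $\square$

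*Proof of (ii).* There is $\gamma<1$ such that $\varphi(zv)\le\kappa z^\gamma\varphi(v)$ for all $z,v\ge1$. The same holds for $g$, because $\psi$ is nondecreasing. By (A.5), on $\{k<\tau\}$,
$$\mathbb E[g(R(A^{(k)}))\mid\mathcal F_k]\le\kappa g(V_k)\,\mathbb E\big[(1\vee (R(A^{(k)})/V_k))^\gamma\mid\mathcal F_k\big]\le\kappa g(V_k).$$
Convexity gives $R(A^{(k)})-R(A^{(k+1)})\le\psi(V_k)g(R(A^{(k)}))$. Summing over $k<\tau$ yields $\mathbb E_x[R(A_\psi)]\le1+\kappa\mathbb E_x[A_\varphi]$, and (2.1) concludes. $\square$

*Proof of (iii).* By (A.1), $u\varphi'(u)/\varphi(u)\to1$ along some sequence $u\to\infty$. Along it, for fixed $Z>1$, concavity gives $\varphi(u/Z)\le(1/Z+o(1))\varphi(u)$. Put $v=u/Z$ and use (A.1) again. There are thus arbitrarily large $v$ such that
$$\int_v^{zv}\frac{dt}{\varphi(t)}\le\frac v{\varphi(v)}(1+\log z),\qquad1\le z\le Z.\tag{C.1}$$

Let $Z_j=\exp(4^j)$ for $j\ge1$. We construct levels $v_j$ with $v_{j+1}>Z_jv_j$, together with a continuous $\psi$. This function equals $\varphi$ on $[1,v_1]$, is constant on each $[v_j,Z_jv_j]$, and is proportional to $\varphi$ on each $[Z_jv_j,v_{j+1}]$. Thus $\psi\in\mathcal G(\varphi)$. Inductively, take $v_j$ satisfying (C.1) with $Z=Z_j$, and so large that $\lambda_j=\varphi(v_j)/(v_j-1)<1$ and
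$$\Phi_\psi(v_j)\le\frac{2v_j\psi(v_j)}{\varphi(v_j)},\qquad(1-\lambda_j)^{v_j/\varphi(v_j)}\ge e^{-1-1/Z_j}.$$
The first inequality can be met because $\psi/\varphi$ is constant on the interval ending at $v_j$. For $1\le z\le Z_j$ we obtain
$$\Phi_\psi(zv_j)\le\psi(v_j)\frac{v_j}{\varphi(v_j)}(3+\log z).$$

Consider the chain on $\{1,v_1,v_2,\dots\}$, with $V$ the identity. From $1$ it moves to $v_j$ with probability $2^{-j-1}/v_j$. From $v_j$ it moves to $1$ with probability $\lambda_j$. Otherwise it stays put. A1–A2 hold with $C=\{1\}$, $\nu=\delta_1$, $\epsilon=1/2$ and $b=\varphi(1)+1$.

Given $X_1=v_j$, the stay at $v_j$ lasts at least $t$ steps with probability at least $(1-\lambda_j)^t$. So for $1\le z\le Z_j$,
$$\mathbb P_1(R(A_\psi)\ge zv_j\mid X_1=v_j)\ge e^{-(1+1/Z_j)(3+\log z)}\ge e^{-4}/z.$$
Integrating in $z$ gives $\mathbb E_1[R(A_\psi)]\ge e^{-4}\sum_j2^{-j-1}4^j=\infty$. $\square$

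## Appendix D. Proof of Theorem 6

Under A3, $R(t)\ge t^2/\kappa$, so (A.5) gives $\mathbb E[A^{(k)}\mid\mathcal F_k]\le\kappa\sqrt{V_k}$. Also $v\psi(v)/\varphi(2v)\le\Phi_\psi(2v)$, so $\psi(v)\sqrt v\le\kappa\varphi(v)$. Since $A_\psi^2\le2\sum_{k<\tau}\psi(V_k)A^{(k)}$, (2.1) yields
$$\mathbb E_x[A_\psi^2]\le\kappa V(x).\tag{D.1}$$

Let $t_0=0$ and let $t_1<t_2<\cdots$ be the regeneration times. Block $i$ is the interval $[t_i,t_{i+1})$. Let $L_i$ be its length, and let $\xi_i$ and $A_i$ be the sums of $f$ and $\psi\circ V$ over it. Put $Z_i=X_{t_i}$ and $\mathcal H_i=\mathcal F_{t_i}$.

We use the standard properties of this decomposition. Given $\mathcal H_i$, the process restarts under $\mathbb P_{Z_i}$. The state $Z_{i+1}$ has law $\nu$ and is independent of $(\mathcal H_i,L_i)$. Hence the pairs $(Z_i,L_i)$, $i\ge1$, are i.i.d. With $\bar L=\mathbb E[L_1]$, we have $\mathbb E[\xi_1]=\bar L\pi(f)=0$.

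By (D.1), $h(z)=\mathbb E_z[\xi_0]$ is bounded on $C$, say by $\|h\|$. Also $\nu(h)=0$. For blocks starting in $C$, set
$$\tilde\xi_i=\xi_i-h(Z_i)+h(Z_{i+1}),\qquad q(z)=\mathbb E_z[\tilde\xi_0^2].$$
Then $\mathbb E[\tilde\xi_i\mid\mathcal H_i]=0$ and $|\tilde\xi_i|\le A_i+2\|h\|\le\kappa A_i$. The usual regenerative formula for the variance reads
$$\sigma^2(f)=\mathbb E[\xi_1^2+2\xi_1\xi_2]/\bar L=\nu(q)/\bar L.$$

Write $y(a)=\Phi_\psi(ne^a)$. Its derivative is a.e. $v\psi(v)/\varphi(v)$ at $v=ne^a$. By (A.1), this quantity is eventually nondecreasing and tends to infinity. So $\log R$ is eventually concave, and
$$y\text{ is convex on }[0,\infty)\text{ for large }n,\qquad \lim_{n\to\infty}\ \sup_{a\ge0}\frac a{y(a)}=0.\tag{D.2}$$

**Lemma 8.** *Let $D\ge1$ and $0<\delta\le1$.*

*(a) The function $q_\theta(z)=2\theta^{-2}\big(\mathbb E_z[e^{\theta\tilde\xi_0};A_0\le D/\theta]-1\big)$ is bounded for $(z,\theta)\in C\times(0,1]$. For each $z\in C$ it tends to $q(z)$ as $\theta\to0$.*

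*(b) There are $\theta_0\in(0,1]$ and $\kappa_\delta$, independent of $D,n,a,x$, such that if $0<\theta\le\theta_0$ and $(1+\delta)\theta y(a)\le a$, then*
$$\mathbb E_x[e^{\theta A_0};D/\theta<A_0\le y(a)]\le\kappa_\delta V(x)e^{-\delta D}(\theta^2+1/n).$$

*Proof.* The variable $\theta^{-2}\big(e^{\theta\tilde\xi_0}\mathbf 1_{\{A_0\le D/\theta\}}-1-\theta\tilde\xi_0\big)$ tends to $\tilde\xi_0^2/2$. Its absolute value is at most $A_0^2$ times a constant depending on $D$. So (a) follows from (D.1).

For (b), let $\lambda=(1+\delta)\theta$ and assume $y(a)>D/\theta$. For $\theta_0$ small, $e^{\lambda t}/R(t)$ is log-convex on $[1/\lambda,y(a)]$. Its values at the two endpoints are at most $\kappa\theta^2$ and $1/n$. By (2.3), on this interval,
$$e^{\theta t}\mathbb P_x(A_0>t)\le\kappa V(x)(\theta^2+1/n)e^{-\delta\theta t}.$$
The expectation in (b) is at most $e^D\mathbb P_x(A_0>D/\theta)+\int_{D/\theta}^{y(a)}\theta e^{\theta t}\mathbb P_x(A_0>t)\,dt$, and the claim follows. $\square$

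*Proof of Theorem 6.* It suffices to treat $\max_kS_k(f)$, with $u>0$, $\delta\le1$ and $n$ large.

*Step 1: reduction.* Put $\zeta_0=A_0$. For $i\ge1$, put $\zeta_i=\tilde\xi_i$ if $A_i\le D/\theta$, and $\zeta_i=A_i+2\|h\|$ otherwise.

Fix $D$ large, then $\theta_1\le\theta_0$ small, and let $\bar q=\delta+\sup_{\theta\le\theta_1}q_\theta^+$. This function is measurable, by left continuity in $\theta$. By Lemma 8, the choices can be made so that $\bar q$ is bounded on $C$, $\nu(\bar q)\le\nu(q)+2\delta$, and
$$\mathbb E[e^{\theta\zeta_i}\mathbf 1_{\{A_i\le y(a)\}}\mid\mathcal H_i]\le e^{c_i}\quad\text{for }0<\theta\le\theta(a):=\frac a{(1+\delta)y(a)}.\tag{D.3}$$
Here $c_i=\theta^2\bar q(Z_i)/2+1/n$ for $i\ge1$, and $e^{c_0}=\kappa F_\theta$ with $F_\theta=1+V(x)(\theta^2+1/n)$. We used (D.2) to ensure $\theta(a)\le\theta_1$.

For $N$ and $v$ to be chosen, let
$$\Omega=\Big\{\sum_{i=1}^NL_i\ge n,\ \sum_{i=1}^N\bar q(Z_i)\le v\Big\}.$$
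With $N=\lceil(1+\delta)n/\bar L\rceil$ and $v=N(\nu(q)+3\delta)$, Chernoff's bound gives $\mathbb P(\Omega^c)\le2e^{-cn}$ for some $c>0$. Use this choice if $u\le cn$. If $u>cn$, take $N=n$ and $v=n\sup_C\bar q$, so that $\mathbb P(\Omega)=1$. In both cases $N\le3n$, $v\ge n/\kappa$ and $\mathbb P(\Omega^c)\le2e^{-u}$. Set
$$t=\max_{0\le a\le u}\{(1+\delta)y(a)+\sqrt{2v(u-a)}\}.$$
In the first case $v/n\le\sigma^2(f)+O(\delta)$. In the second, (D.2) gives $\sqrt{2vu}\le\kappa u\le\delta y(u)$, so $t\le(1+2\delta)y(u)$. Since $\delta$ is arbitrary, it is enough to bound the probability of
$$E=\Omega\cap\{\max_{k\le n}S_k(f)>(1+\delta)t\}.$$

*Step 2: two exponential bounds.* Let $A^*=\max_{0\le i\le N}A_i$. We claim that for $0\le\theta\le\theta(a)$,
$$\mathbb P_x(E,\,A^*\le y(a))\le\kappa F_\theta\,e^{-\theta(1+\delta)t+v\theta^2/2},\tag{D.4}$$
$$\mathbb P_x(E,\,y(a-1)<A^*\le y(a))\le\kappa F_\theta\,e^{-a}e^{-\theta((1+\delta)t-y(a))+v\theta^2/2}.\tag{D.5}$$
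For $\theta=0$ these follow from (2.3), so let $\theta>0$. An incomplete block $l$ contributes at most $A_l\le(D/\theta)\vee\zeta_l$. Hence, on $\Omega$,
$$\max_{k\le n}S_k(f)\le\max_{l\le N}\sum_{i=0}^l\zeta_i+D/\theta+2\|h\|.$$
By (D.3), $Y_l=\prod_{i=0}^l\mathbf 1_{\{A_i\le y(a)\}}e^{\theta\zeta_i-c_i}$ is a supermartingale with $Y_{-1}=1$. Its maximal inequality gives (D.4).

For (D.5), fix $j\le N$ and omit the factor of index $j$ from $Y$. On $E\cap\{A^*\le y(a)\}$ we have $\zeta_j\le y(a)+2\|h\|$. On that event, the new supermartingale therefore reaches the level
$$\kappa^{-1}\exp\{\theta((1+\delta)t-y(a))-v\theta^2/2-c_0\mathbf 1_{\{j\ne0\}}\}.$$
Let $Y'$ be this supermartingale stopped on reaching that level. Since $Y'_j=Y'_{j-1}$,
$$\mathbb E[Y'_N;A_j>y(a-1)]\le\mathbb E\big[Y'_{j-1}\mathbb P(A_j>y(a-1)\mid\mathcal H_j)\big].$$
By (2.3), this is at most $\kappa e^{-a}/n$ for $j\ge1$, and at most $\kappa V(x)e^{-a}/n$ for $j=0$. Markov's inequality and a sum over $j$ give (D.5).

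*Step 3: choice of $\theta$.* Let $a_*$ maximize $\theta(\cdot)$ on $[0,u]$. As $y$ is convex, the upper level sets of $\theta(\cdot)$ are intervals, so $\theta(\cdot)$ is nonincreasing on $[a_*,u]$. Consider either $(a,a')=(a_*,0)$ or $a=a'\in[a_*,u]$. In both cases $\theta(\cdot)\le\theta(a)$ on $[a',u]$. Put
$$\ell=u-a',\qquad\theta=\theta(a)\wedge\sqrt{2\ell/v},\qquad a''=u-v\theta^2/2\in[a',u].$$
Testing the definition of $t$ at $a''$ gives $t\ge a''/\theta(a)+v\theta$. Either $\theta=\theta(a)$ or $a''=a'$, so
$$\theta\big(t-a'/\theta(a)\big)-v\theta^2/2\ge a''-a'+v\theta^2/2=\ell.$$
In particular $\theta t\ge\ell$. Also $y(a)\le a/\theta(a)$ and $F_\theta\le\kappa(1+\ell)F$, where $F=1+V(x)/n$. Thus (D.4) and (D.5) become
$$\mathbb P_x(E,\,A^*\le y(a_*))\le\kappa F(1+u)e^{-(1+\delta)u},$$
$$\mathbb P_x(E,\,y(u-\ell-1)<A^*\le y(u-\ell))\le\kappa Fe^{-u}(1+\ell)e^{-\delta\ell}.$$
Sum the second bound over the integers $\ell\in[0,u-a_*]$. The remaining event $\{A^*>y(u)\}$ has probability at most $\kappa Fe^{-u}$, by (2.3). $\square$

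## Appendix E. Proof of Theorem 7

Let $a_j$ attain the maximum in $\Lambda_{n_j}(u_j,s)$. Put $\rho_j=n_je^{a_j}$ and $p_j=\sqrt{\gamma_j}/\rho_j$. Fix a small $\omega\le1/2$. Passing to a subsequence, we may assume that the $\rho_j$ are distinct and exceed $v_*$, and that $\sum_j\sqrt{\gamma_j}\le\omega$.

A state consists of a level $v\in\{1\}\cup[v_*,\infty)$ and a sign, and $V$ is the level. From level $1$ the chain jumps to level $\rho_j$ with probability $p_j$, and otherwise stays at level $1$. From $\rho_j$ it descends as in Appendix B. The sign is kept during a descent. It is drawn afresh, uniformly, at every step from or to level $1$.

Let $C$ be level $1$, with $\nu$ uniform on $C$. Then A1–A2 hold with $\epsilon=1/2$ and $b=\varphi(1)+1$. Set $f(1,\pm)=\pm s$ and $f(v,\pm)=\pm\psi(v)$ for $v\ge v_*$. By symmetry, $\pi(f)=0$.

Under $\mathbb P_\nu$, the cycles between visits to $C$ are i.i.d. Their mean length is $L=1+\sum_jp_jN(\rho_j)$, and
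$$\sigma^2(f)=L^{-1}\Big(s^2+\sum_jp_jH_\psi(\rho_j)^2\Big).$$
By (A.3), $N(\rho)\le\Phi(\rho)\le\rho/\varphi(1)$. Also $H_\psi(\rho)\le\psi(\rho)+\Phi_\psi(\rho)\le\kappa\sqrt\rho$. So $L=1+O(\omega)$ and $\sigma^2(f)=s^2+O(\omega)$.

Drop the index $j$, and put $k=\lfloor(1-\omega)(n-N(\rho))/L\rfloor$. By hypothesis $k\ge n/\kappa$ for large $j$. Let $E$ be the event that the first $k$ cycles have total length at most $n$ and exactly one of them contains a jump from level $1$ to $\rho$. Since $kp\to0$, the law of large numbers for the other $k-1$ cycles gives
$$\mathbb P_\nu(E)\sim kp\ge\sqrt\gamma\,e^{-a}/\kappa.$$

Condition on the levels. On $E$, $S_n(f)$ is then the sum of three independent terms: $s$ times a simple random walk $B_k$ of $k$ steps, a term $\pm H_\psi(\rho)$, and a symmetric remainder. By (D.2) with $\psi\equiv1$, $u=o(\Phi(ne^u))=o(k)$. The classical normal and moderate deviation estimates for $B_k$ therefore give
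$$\mathbb P\big(B_k\ge(1-\omega)\sqrt{2k(u-a)}\big)\ge e^{-(u-a)}/\kappa.$$
So for large $j$, with probability at least $\sqrt\gamma\,e^{-u}/\kappa\ge\gamma e^{-u}$,
$$S_n(f)\ge H_\psi(\rho)+(1-\omega)s\sqrt{2k(u-a)}.$$
Now $H_\psi(\rho)\ge(1-o(1))\Phi_\psi(\rho)$, and $\sqrt{N(\rho)u}=o(\Phi(ne^u))=o(\Lambda_n(u,s))$. The right side is thus at least $(1-O(\omega)-o(1))\Lambda_n(u,s)$. Take $\omega$ small enough. $\square$

## Appendix F. Proof of Theorem 5

We keep the notation of Appendix D and put $s_n=b_n^2/n$. By A3, $y(0)=o(b_n)$.

*(a) implies (b).* Call a sequence of events *negligible* if their probabilities are $O(e^{-Ms_n})$ for every $M$. Define $u_n$ by $y(u_n)=b_n$, so that $u_n/s_n\to\infty$. By convexity, for every $M$,
$$y(Ms_n)\le y(0)+Ms_nb_n/u_n=o(b_n).\tag{F.1}$$

Let $N=\lfloor n/\bar L\rfloor$. We first prove the principle for $b_n^{-1}\sum_{i=1}^N\xi_i$. The function $h$ is bounded on $C$, and $\mathbb P(\max_{1\le i\le N}A_i>b_n)\le\kappa e^{-u_n}$. We may therefore replace the sum by $U=\sum_{i=1}^N\tilde\xi_i\mathbf 1_{\{A_i\le b_n\}}$.

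To compute its Laplace transform, project $f$ on a unit vector and let $\theta=\lambda b_n/n$ with $\lambda>0$. Then $2\theta b_n\le u_n$ eventually, and $1/n=o(\theta^2)$. Lemma 8, with $\delta=1$ and $D$ arbitrarily large, gives
$$\log\mathbb E_z\exp(\theta\tilde\xi_0\mathbf 1_{\{A_0\le b_n\}})=\theta^2q^{(n)}(z)/2,$$
where $q^{(n)}\to q$ boundedly and pointwise on $C$. With $Q=\sum_{i=1}^Nq^{(n)}(Z_i)$ we have $\mathbb E[e^{\theta U-\theta^2Q/2}]=1$. The same identity for $2\theta$ gives $\mathbb E[e^{2\theta U}]\le e^{O(s_n)}$.

For any $\eta>0$, Hoeffding's inequality shows that $|Q-N\nu(q)|\le\eta n$ outside an event of probability at most $2e^{-cn}$. By Cauchy–Schwarz and $s_n=o(n)$, that event contributes $o(1)$ to both $\mathbb E[e^{\theta U}]$ and $\mathbb E[e^{\theta U-\theta^2Q/2}]$. Hence
$$s_n^{-1}\log\mathbb E[e^{\theta U}]\to\lambda^2\sigma^2(f)/2.$$
The Gärtner–Ellis theorem gives the principle, with rate function $J_f$.

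This argument used only that $\xi_i$ is a centred function of block $i$ with $|\xi_i|\le A_i$. It therefore also applies to $\psi(1)(L_i-\bar L)/\bar L$. Moreover, $\{A_0>\eta b_n\}$ is negligible by (2.3) and (F.1), and $L_0\le A_0/\psi(1)$. Since $b_n=o(n)$, the events $\{|t_{N+1}-n|>\eta n\}$ are negligible.

It remains to compare $S_n(f)$ with $S_{t_{N+1}}(f)=\sum_{i=0}^N\xi_i$. Apply Theorem 6 to each coordinate of $f$, with $u=Ms_n$, over the $\lceil3\eta n\rceil$ steps following time $n_1=\lfloor(1-\eta)n\rfloor$. We have $\mathbb E_\mu[V_{n_1}]\le\mu(V)+bn$, so the prefactor stays bounded. By (F.1), outside an event of probability $O(e^{-Ms_n})$,
$$\|S_n(f)-S_{t_{N+1}}(f)\|\le\big(\kappa\sqrt{\eta M}+o(1)\big)b_n,$$
with $\kappa$ independent of $\eta$ and $M$. For each $M$, $\eta$ may be taken arbitrarily small. The two normalized sums are therefore exponentially equivalent, and (b) follows.

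*(b) implies (a).* If (a) fails, there is $M>0$ such that $y(Ms_n)\ge b_n$ along a subsequence. Fix $z>1$ and define $u_n$ by $y(u_n)=zb_n$. Eventually $y(0)\le b_n/2$, so convexity gives $y(2zMs_n)\ge zb_n$. Hence $u_n\le2zMs_n$. Also $\Phi(ne^{u_n})\le zb_n/\psi(1)=o(n)$.

Apply Theorem 7 with $s=\psi(1)$, $\delta=1/2$ and $\gamma=e^{-s_n}$. It provides a chain and a function $f$ with $\sigma(f)\le\psi(1)+1$ such that, infinitely often,
$$\mathbb P_\nu(S_n(f)\ge zb_n/2)\ge e^{-(2zM+1)s_n}.$$
The upper bound in (b) would force $2zM+1\ge z^2/(8(\psi(1)+1)^2)$. This is false for large $z$. $\square$

## References

- Adamczak, R. and Bednorz, W. (2012). Orlicz integrability of additive functionals of Harris ergodic Markov chains. arXiv:1201.3567.
- Adamczak, R. and Bednorz, W. (2015). Exponential concentration inequalities for additive functionals of Markov chains. *ESAIM Probab. Stat.* 19.
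- Athreya, K. B. and Ney, P. (1978). A new approach to the limit theory of recurrent Markov chains. *Trans. Amer. Math. Soc.* 245.
- Bakhshizadeh, M., Maleki, A. and de la Peña, V. H. (2020). Sharp concentration results for heavy-tailed distributions. arXiv:2003.13819.
- Brešar, M. and Mijatović, A. (2024). Subexponential lower bounds for $f$-ergodic Markov processes. arXiv:2403.14826.
- Brosset, F., Klein, T., Lagnoux, A. and Petit, P. (2020). Probabilistic proofs of large deviation results for sums of semiexponential random variables and explicit rate function at the transition. arXiv:2007.08164.
- Djellout, H. and Guillin, A. (2001). Moderate deviations for Markov chains with atom. *Stochastic Process. Appl.* 95.
- Douc, R., Fort, G., Moulines, E. and Soulier, P. (2004). Practical drift conditions for subgeometric rates of convergence. *Ann. Appl. Probab.* 14.
- Douc, R., Guillin, A. and Moulines, E. (2008). Bounds on regeneration times and limit theorems for subgeometric Markov chains. *Ann. Inst. H. Poincaré Probab. Statist.* 44, 239–257. Theorem numbers refer to arXiv:math/0601036v1.
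- Fuk, D. Kh. and Nagaev, S. V. (1971). Probability inequalities for sums of independent random variables. *Theory Probab. Appl.* 16.
- Glynn, P. W., Lin, N. and Liu, Y. (2025). Computable bounds on the solution to Poisson's equation for general Harris chains. arXiv:2504.01703.
- Ledoux, M. (1992). Sur les déviations modérées des sommes de variables aléatoires vectorielles indépendantes de même loi. *Ann. Inst. H. Poincaré Probab. Statist.* 28.
- Lemańczyk, M. (2018). General Bernstein-like inequality for additive functionals of Markov chains. arXiv:1811.09870.
- Merlevède, F., Peligrad, M. and Rio, E. (2011). A Bernstein type inequality and moderate deviations for weakly dependent sequences. *Probab. Theory Related Fields* 151.
- Mykland, P., Tierney, L. and Yu, B. (1995). Regeneration in Markov chain samplers. *J. Amer. Statist. Assoc.* 90.
- Nagaev, A. V. (1969). Integral limit theorems taking large deviations into account when Cramér's condition does not hold. *Theory Probab. Appl.* 14.
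- Nummelin, E. (1978). A splitting technique for Harris recurrent Markov chains. *Z. Wahrsch. Verw. Gebiete* 43.
- Rio, E. (2017). About the constants in the Fuk–Nagaev inequalities. *Electron. Commun. Probab.* 22.
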